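# Local dispersion on the Heisenberg group from one explicit solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Bahouri–Gallagher local dispersive estimate for the Schrödinger equation on the Heisenberg group, and of their formula for its kernel. We check by differentiation that one explicit Schwartz function solves the equation, and recover every other solution from its translates and dilates. No Fourier analysis on the group and no theorem about the heat equation is used. We also show that the constant in the original statement is too small, and give a correct explicit constant on the whole original range of times.

## 1. Statements

The Heisenberg group $\mathbb H^d$ consists of the points $w=(Y,s)$, with $Y=(y,\eta)\in\mathbb R^{2d}$ and $s\in\mathbb R$. It carries Lebesgue measure and the product
$$(Y,s)(Y',s')=\big(Y+Y',\ s+s'+2\langle\eta,y'\rangle-2\langle\eta',y\rangle\big).$$
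Put $Q=2d+2$ and
$$\sigma(w)=s,\qquad \rho(w)=(|Y|^4+s^2)^{1/4},\qquad B(w_0,R)=\{w:\rho(w_0^{-1}w)<R\}.$$
Convolution is $f*g(w)=\int f(v)g(v^{-1}w)\,dv$. The sublaplacian
$$\Delta=\sum_{j=1}^d\Big[(\partial_{y_j}+2\eta_j\partial_s)^2+(\partial_{\eta_j}-2y_j\partial_s)^2\Big]$$
commutes with left translations. On functions of $(|Y|,s)$ it equals $\Delta_Y+4|Y|^2\partial_s^2$.

As usual, $\Delta$ is regarded as a self-adjoint operator on $L^2$ whose domain contains the Schwartz space $\mathcal S=\mathcal S(\mathbb R^{2d+1})$. The solution of
$$i\partial_tu=\Delta u,\qquad u(0)=u_0,$$
is $u(t)=U(t)u_0$, where $U(t)=e^{-it\Delta}$ is unitary.

For $0\le\mu<\sqrt{4d}$ define
$$M_\mu=\frac1{(4\pi)^{Q/2}}\int_{\mathbb R}\Big(\frac{2\tau}{\sinh2\tau}\Big)^de^{\mu^2\tau/2}\,d\tau .$$
By symmetry the exponential can be replaced by $\cosh(\mu^2\tau/2)$. So $M_\mu$ is finite, continuous and strictly increasing, and it tends to $\infty$ as $\mu\to\sqrt{4d}$.

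**Theorem 1 (local dispersion).** *Let $0<\kappa<\sqrt{4d}$, and let $u_0\in L^2$ vanish outside $B(w_0,R_0)$. For all $2\le p\le\infty$ and all*
$$|t|\ge T_{\kappa,R_0}:=\Big(\frac{R_0}{\sqrt{4d}-\kappa}\Big)^2$$
*we have*
$$\|U(t)u_0\|_{L^p(B(w_0,\kappa|t|^{1/2}))}\le\Big(\frac{M_{\kappa(t)}}{|t|^{Q/2}}\Big)^{1-2/p}\|u_0\|_{L^{p'}},\tag{1}$$
*where*
$$\kappa(t):=\Big(\kappa^{4/3}+\big(R_0|t|^{-1/2}\big)^{4/3}\Big)^{3/4}\ \le\ \kappa_*:=\Big(\kappa^{4/3}+\big(\sqrt{4d}-\kappa\big)^{4/3}\Big)^{3/4}<\sqrt{4d}.\tag{2}$$
*In particular, (1) holds with the constant $M_{\kappa_*}$, which depends only on $\kappa$ and $d$. More generally, (1) holds for every $t\ne0$ such that $\kappa(t)<\sqrt{4d}$.*

This is the main theorem of Bahouri and Gallagher [BG, Theorem 1], with the same balls, exponents, decay rate and time threshold. Their statement has $M_\kappa$ in place of $M_{\kappa(t)}$. With that constant it is false for $p=\infty$, as Proposition 3 below shows, so a correction is necessary. Our constant tends to theirs as $|t|\to\infty$. All references to [BG] are to the arXiv version.

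For $\operatorname{Re}z\ge0$ and $|s|<4d|z|$, set
$$K_z(Y,s)=\frac1{(4\pi z)^{Q/2}}\int_{\mathbb R}\Big(\frac{2\tau}{\sinh2\tau}\Big)^d\exp\Big(\frac{i\tau s-|Y|^2\tau\coth2\tau}{2z}\Big)\,d\tau .\tag{3}$$

**Theorem 2 (the kernel; [BG, Theorem 2]).** *For $t\neq0$, the convolution kernel of $U(t)$ equals $K_{-it}$ in the strip $|s|<4d|t|$. That is, if $f\in L^2$ has compact support, then*
$$U(t)f(w)=\int f(v)\,K_{-it}(v^{-1}w)\,dv\tag{4}$$
*for almost every $w$ such that $|\sigma(v^{-1}w)|<4d|t|$ for all $v\in\operatorname{supp}f$.*

## 2. Earlier work and what is new

Bahouri, Gérard and Xu [BGX] showed that no global dispersive estimate holds on $\mathbb H^d$. Bahouri and Gallagher deduce the local estimate from Theorem 2, which they prove in three stages.

1. They construct the kernel of $U(t)$ using the group Fourier transform and its extension to tempered distributions [BCD].
2. They expand the heat kernel in Wigner transforms of Hermite functions. Summing the series by Mehler's formula gives the formula of Gaveau [G] and Hulanicki [H].
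3. They continue both the series and the closed formula to complex time, and take limits in the sense of distributions.

Earlier, Sikora and Zienkiewicz [SZ] had described the analytic continuation of the heat kernel. They deduced that the Schrödinger kernel is smooth away from the points $(0,\pm4(d+2k)t)$, $k=0,1,\dots$, in our normalization. By homogeneity, this also gives local decay at the rate $|t|^{-Q/2}$, with an unspecified constant. These are the only proofs I know, and both rest on a prior determination of the heat kernel.

**What is new.**

- **A simpler proof.** Stages 1 and 2 are replaced by two derivative identities and the fact that $U(-t)\psi(t)$ is constant when $\psi$ is a solution. Stage 3 reduces to a substitution in a scalar integral. There is no representation theory, eigenfunction expansion, Mehler formula, heat semigroup or distributional limit. Beyond calculus and the definition of $U(t)$, the tools are the Fourier transform in one real variable, the identity theorem and Riesz–Thorin interpolation.
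- **An explicit constant for all $|t|\ge T_{\kappa,R_0}$.** The triangle inequality used in [BG] leads to the constant $M_{\kappa+R_0|t|^{-1/2}}$, which blows up at the threshold. The elementary inequality (9) avoids this.
- **A lower bound for the best constant,** showing that $M_\kappa$ is not admissible.

**What is borrowed.** The function $h_z$ below is the Gaveau–Hulanicki kernel at complex time, although we never need to know this. The Gaussian ansatz is classical; see Beals [B], and also Lust-Piquard [LP] for an elementary computation of the heat kernel. The use of complex time comes from [SZ, BG], and the final interpolation is as in [BG].

## 3. Proof of Theorems 1 and 2

### Step 1. One explicit solution

For $\operatorname{Re}z>0$ and $\lambda\in\mathbb R$, put
$$a=\Big(\frac{\lambda}{\sinh4z\lambda}\Big)^d,\qquad b=\lambda\coth4z\lambda,\qquad h_z(Y,s)=\frac1{2\pi^{d+1}}\int_{\mathbb R}a\,e^{-b|Y|^2}e^{i\lambda s}\,d\lambda .$$

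The functions $a$ and $b$ are smooth, even in $\lambda$ and holomorphic in $z$. At $\lambda=0$ they equal $(4z)^{-d}$ and $1/(4z)$. For $\lambda>0$ and $q=e^{-4z\lambda}$,
$$a=\Big(\frac{2\lambda q}{1-q^2}\Big)^d,\qquad b=\lambda+\frac{2\lambda q^2}{1-q^2},\qquad \operatorname{Re}b=\lambda\,\frac{1-|q|^4}{|1-q^2|^2}>0 .$$
Thus, locally uniformly in $z$, the functions $a$ and $b-|\lambda|$ decay exponentially with all their derivatives as $|\lambda|\to\infty$, and $\operatorname{Re}b$ has a positive lower bound. Hence $ae^{-b|Y|^2}$ is a Schwartz function of $(Y,\lambda)$ that depends holomorphically on $z$. Taking the Fourier transform in $\lambda$ shows that $z\mapsto h_z$ is holomorphic with values in $\mathcal S$.

Differentiation gives
$$\partial_za=-4d\,ba,\qquad \partial_zb=4(\lambda^2-b^2).$$
So the integrand $G=ae^{-b|Y|^2}e^{i\lambda s}$ satisfies
$$\partial_zG=\big(-4db+4b^2|Y|^2-4\lambda^2|Y|^2\big)G=\big(\Delta_Y+4|Y|^2\partial_s^2\big)G .$$
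Integrating in $\lambda$, we obtain
$$\partial_zh_z=\Delta h_z.\tag{5}$$
In particular, $t\mapsto h_{1-it}$ is a Schwartz solution of the Schrödinger equation.

### Step 2. This solution generates the others

For $\varepsilon>0$, rescaling $\lambda$ gives $h_\varepsilon(Y,s)=\varepsilon^{-Q/2}h_1(Y/\sqrt\varepsilon,s/\varepsilon)$. Fourier inversion at $\lambda=0$ gives
$$\int h_1=\pi^{-d}\int_{\mathbb R^{2d}}4^{-d}e^{-|Y|^2/4}\,dY=1 .$$
So $h_\varepsilon$ is an approximate identity: $f*h_\varepsilon\to f$ in $L^2$ for every $f\in L^2$.

Let $f\in L^2$ have compact support. The map $g\mapsto f*g$ is a superposition of left translations over a compact set, so it is continuous on $\mathcal S$ and commutes with $\Delta$. By (5), $\psi(t)=f*h_{\varepsilon-it}$ is therefore a smooth $\mathcal S$-valued solution of $i\psi'=\Delta\psi$. Hence
$$\frac d{dt}\,U(-t)\psi(t)=U(-t)\big(i\Delta\psi+\psi'\big)=0,$$
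and so $f*h_{\varepsilon-it}=U(t)(f*h_\varepsilon)$. Since $U(t)$ is unitary,
$$U(t)f=\lim_{\varepsilon\downarrow0}f*h_{\varepsilon-it}\qquad\text{in }L^2.\tag{6}$$

### Step 3. A substitution

Let $z\ne0$, $\operatorname{Re}z\ge0$ and $|s|\le\mu^2|z|$, where $0\le\mu<\sqrt{4d}$. We have $\operatorname{Re}(1/z)\ge0$ and $\tau\coth2\tau>0$. So the exponential in (3) has modulus at most $e^{c\tau/2}$, where $c=s\operatorname{Re}(i/z)$ satisfies $|c|\le\mu^2$. Therefore
$$|K_z(Y,s)|\le M_\mu\,|z|^{-Q/2}\qquad\text{for }|s|\le\mu^2|z|.\tag{7}$$
The integrable majorant $(2\tau/\sinh2\tau)^de^{\mu^2|\tau|/2}$ also shows that $K_z(Y,s)$ is jointly continuous on its domain, and holomorphic in $z$ where $\operatorname{Re}z>0$.

Fix $(Y,s)$. For real $z>|s|/(4d)$, the substitution $\lambda=\tau/(2z)$ turns $h_z(Y,s)$ into $K_z(Y,s)$. Both are holomorphic on the connected set $\{\operatorname{Re}z>0,\ 4d|z|>|s|\}$. By the identity theorem,
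$$h_z(Y,s)=K_z(Y,s)\qquad\text{for }\operatorname{Re}z>0,\quad|s|<4d|z|.\tag{8}$$

Now take $f$ and $w$ as in Theorem 2. By compactness, there is $\mu<\sqrt{4d}$ such that $|\sigma(v^{-1}w)|\le\mu^2|t|$ for all $v\in\operatorname{supp}f$. Since $|\varepsilon-it|\ge|t|$, we may use (8), and then (7) with dominated convergence:
$$f*h_{\varepsilon-it}(w)=\int f(v)K_{\varepsilon-it}(v^{-1}w)\,dv\ \longrightarrow\ \int f(v)K_{-it}(v^{-1}w)\,dv .$$
Together with (6), this proves Theorem 2. ∎

### Step 4. From the strip to balls

For $r,R>0$, we claim that
$$\rho(w)\le r,\quad\rho(v)\le R\quad\Longrightarrow\quad|\sigma(v^{-1}w)|\le\big(r^{4/3}+R^{4/3}\big)^{3/2}.\tag{9}$$
Write $w=(Y,s)$, $v=(Y',s')$ and $\theta=(R/r)^{2/3}$. By Cauchy–Schwarz,
$$\begin{aligned}|\sigma(v^{-1}w)|&\le|s|+|s'|+2|Y||Y'|\\&\le\big(|s|+\theta|Y|^2\big)+\big(|s'|+\theta^{-1}|Y'|^2\big)\\&\le r^2\sqrt{1+\theta^2}+R^2\sqrt{1+\theta^{-2}}=\big(r^{4/3}+R^{4/3}\big)^{3/2}.\end{aligned}$$

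Let $E=B(w_0,R_0)$ and $F=B(w_0,\kappa|t|^{1/2})$. Since $v^{-1}w=(w_0^{-1}v)^{-1}(w_0^{-1}w)$, inequality (9) gives
$$|\sigma(v^{-1}w)|\le\kappa(t)^2|t|\qquad\text{for }v\in\overline E,\ w\in F.$$
Suppose that $\kappa(t)<\sqrt{4d}$. Then (4) and (7) give, for every $u_0\in L^2(E)$,
$$\|U(t)u_0\|_{L^\infty(F)}\le M_{\kappa(t)}|t|^{-Q/2}\|u_0\|_{L^1(E)} .$$
Unitarity gives $\|U(t)u_0\|_{L^2(F)}\le\|u_0\|_{L^2(E)}$. Riesz–Thorin interpolation between these two bounds yields (1).

Finally, $|t|\ge T_{\kappa,R_0}$ means that $R_0|t|^{-1/2}\le\sqrt{4d}-\kappa$. This gives (2), because $(x^{4/3}+y^{4/3})^{3/4}<x+y$ for $x,y>0$. Theorem 1 is proved. ∎

## 4. Complements

Nothing in this section is needed for the proofs above.

### The constant

**Proposition 3.** *Fix $0<\kappa<\sqrt{4d}$, $R_0>0$ and $|t|\ge T_{\kappa,R_0}$. Let $C(t)$ be the least constant such that*
$$\|U(t)u_0\|_{L^\infty(B(0,\kappa|t|^{1/2}))}\le C(t)\,|t|^{-Q/2}\|u_0\|_{L^1}$$
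*for all $u_0\in C_c^\infty(B(0,R_0))$. Then*
$$M_\kappa<M_{(\kappa^2+R_0^2/|t|)^{1/2}}\le C(t)\le M_{\kappa(t)} .$$

*Proof.* The first inequality is strict monotonicity, and the last is Theorem 1.

For the middle one, choose $0<s_1<\kappa^2|t|$ and $0<s_2<R_0^2$. Let $f_n\in C_c^\infty(B(0,R_0))$ be nonnegative, with integral $1$ and supports shrinking to the point $(0,-s_2)$. By (4) and Step 4, $U(t)f_n$ is continuous on $B(0,\kappa|t|^{1/2})$, and
$$U(t)f_n(0,s_1)\longrightarrow K_{-it}(0,s_1+s_2).$$
By (3), this limit has modulus exactly $M_\mu|t|^{-Q/2}$, where $\mu^2=(s_1+s_2)/|t|$. So $C(t)\ge M_\mu$. Now let $s_1\uparrow\kappa^2|t|$ and $s_2\uparrow R_0^2$. ∎

Thus $M_\kappa$ is the limit of the best constants as $|t|\to\infty$, but it is too small at every time in the stated range. The slip in [BG, §5.1] is that the kernel is bounded on the ball of radius $\kappa|t|^{1/2}$ and then evaluated on the ball of radius $\kappa|t|^{1/2}+R_0$. The constant $M_\kappa$ is valid on the smaller ball of radius $\kappa|t|^{1/2}-R_0$, when this radius is positive: apply Theorem 1 with $\kappa-R_0|t|^{-1/2}$ in place of $\kappa$.

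In [BG, §5.1] the constant is written with $|\tau|$ instead of $\tau$ in the exponential. That variant lies strictly between $M_\kappa$ and $2M_\kappa$, so Theorem 1 shows that it is valid once $|t|/R_0^2$ is large enough. It too fails at $|t|=T_{\kappa,R_0}$ when $\kappa$ is small. Indeed, the lower bound in Proposition 3 at that time tends to $\infty$ as $\kappa\to0$, while $2M_\kappa$ stays bounded.

### The local Strichartz estimate

The estimate of [BG, Theorem 3], with balls centred at $w_0$, follows as in that paper. Let $2<p\le\infty$ and $2/q+Q/p=Q/2$. For $u_0$ as in Theorem 1, Hölder's inequality gives $\|u_0\|_{L^{p'}}\le CR_0^{2/q}\|u_0\|_{L^2}$. Hence (1) and (2) give
$$\begin{aligned}\int_{|t|\ge T_{\kappa,R_0}}\|U(t)u_0\|^q_{L^p(B(w_0,\kappa|t|^{1/2}))}\,dt&\le C'\|u_0\|_{L^2}^q\int_{|t|\ge T_{\kappa,R_0}}\frac{R_0^2}{t^2}\,dt\\&=2C'\big(\sqrt{4d}-\kappa\big)^2\|u_0\|_{L^2}^q,\end{aligned}$$
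where $C'$ depends only on $d$, $q$ and $\kappa$. The remaining case $(p,q)=(2,\infty)$ follows from unitarity.
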